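\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tp}{\tilde\psi}

\begin{document}

\title{Dirichlet Laplacian in Thin Polyhedral Structures: the Limiting Operator at the Threshold.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the norm resolvent limit of the Dirichlet Laplacian in a thin neighbourhood of an arbitrary finite two-dimensional polyhedral complex, at energies near the threshold of the faces. No non-resonance condition is imposed. The limit is a Laplacian with gluing conditions on the edges and at the vertices, and the latter need not be the Friedrichs conditions. Since the threshold is embedded in the spectrum of waves guided by the edges, the thickness has to avoid a discrete set of values. For non-resonant edges we also obtain an approximation which is valid for all small thicknesses. It is the direct sum of the Dirichlet Laplacian on the faces, a quantum graph on the edges, and finitely many zero modes.
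\end{abstract}

\section{Introduction}

We study the Dirichlet Laplacian in a system of thin flat walls which may branch along edges and meet at corners. Let $K\subset\mathbb{R}^d$, $d\ge3$, be a finite two-dimensional polyhedral complex. Its cells are convex polygons $F$ (faces), their sides $e$ (edges, of lengths $l_e$) and their corners $v$ (vertices). Two cells are disjoint or meet in a common cell. We attach a bounded connected open set $B_\sigma\subset\mathbb{R}^d$ to each cell $\sigma$ and put
\begin{equation}
\Omega_\ep=\bigcup_\sigma(\sigma+\ep B_\sigma). \label{dom}
\end{equation}
If every $B_\sigma$ is the unit ball, this is the $\ep$-neighbourhood of $K$. Other choices give boxes with sharp corners, ribs along the edges, or cavities at the vertices.

The wall over $F$ has the cross-section $\ep\omega_F$, where $\omega_F$ is the projection of $B_\sigma$, $\sigma=F$, on the orthogonal complement of $F$. We assume that the first Dirichlet eigenvalue $\lambda_0$ of $\omega_F$ (the threshold) is the same for all faces, and we denote the positive normalized eigenfunction by $\varphi_F$. Our goal is to describe, as $\ep\to0$, the operator
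\[
H_\ep=-\Delta-\ep^{-2}\lambda_0\quad\text{in }L^2(\Omega_\ep),\qquad u=0\ \text{ on }\partial\Omega_\ep .
\]

When $K$ is a graph, the answer was given by Molchanov and Vainberg \cite{MV1,MV2} and by Grieser \cite{G}. The limit is $-d^2/dt^2$, with gluing conditions (GC) determined by the bounded solutions at the threshold in the junctions. A junction of fibers has finitely many bound states, and these leave every bounded interval of the spectrum as $\ep\to0$.

For walls the situation is different. An edge is a junction extended along a line. Each bound state of its cross-section produces a wave which runs along the edge at the threshold energy, with a wave length of order $\ep$. Such waves are always present in the $\ep$-neighbourhood of $K\subset\mathbb{R}^3$ if two faces meet along an edge at an angle other than $\pi$. At the vertices they are scattered into each other and into the faces. The number of negative eigenvalues of $H_\ep$ then tends to infinity, and the spectrum of the faces cannot be reached by the min-max principle.

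Our first main result, Theorem \ref{t1}, holds for all domains (\ref{dom}). We construct a self-adjoint operator $H_0$, an integer $n_0\ge0$, and a set $X\subset\mathbb{R}$ with a bounded number of points in each unit interval, such that for every $\delta>0$
\[
H_\ep\to H_0\oplus0_{\mathbb{C}^{n_0}}\quad\text{in the norm resolvent sense as }\ep\to0,\ \ \mathrm{dist}(\ep^{-1},X)\ge\delta .
\]
The operator $H_0$ is $-\Delta$ on the faces. Its GC on the edges are those of the fiber problem for the cross-sections. An edge carries an additional operator $-d^2/ds^2$ if $\lambda_0$ is an eigenvalue of its cross-section. The conditions at the vertices are scale invariant, and they may admit functions of infinite energy. The zero modes are localized at the vertices. The set $X$ is given by the secular equation of the edge waves.

The second main result, Theorem \ref{t2}, removes the restriction on $\ep$ under a condition which involves only the edges and the angles of $K$. Then, for all small $\ep$,
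\[
H_\ep\approx H_0\oplus0_{\mathbb{C}^{n_0}}\oplus G_\ep ,
\]
where $G_\ep$ is a quantum graph on the edges of $K$, taken at high frequency. The condition holds, in particular, if the cross-sections of the edges have no bounded solutions at the threshold. In this case $H_0$ is the Dirichlet Laplacian on the separate faces, whatever the shape of the corners. The theorem also shows that the set $X$ cannot be omitted.

The paper is organized as follows. Section 2 reviews earlier work. The GC on the edges are introduced in section 3. In section 4 we separate the guided waves and estimate the rest of the solution on all scales between $\ep$ and $1$. Section 5 treats the scattering solutions at the vertices and defines $H_0$, $X$ and $G_\ep$. The main theorems are stated and proved in section 6. The last section contains examples.

\section{Historical remarks.}

For thin neighbourhoods of graphs with the Neumann condition the limit has Kirchhoff's GC, see \cite{KZ}. The Dirichlet problem was treated by Post \cite{P} for narrow junctions, and in \cite{MV1,MV2,G} for arbitrary ones. Smooth submanifolds of any dimension are also well understood, see \cite{FH}.

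Branching surfaces (open books) were considered by Freidlin and Wentzell \cite{FW} for diffusion processes. Corbin and Kuchment \cite{CK,C} proved the convergence of the Neumann eigenvalues for open books without corners. They name three further problems in \cite{CK}: corners, resolvent convergence, and the Dirichlet condition, which they expect to be much harder. The present paper deals with the three together when the faces are flat. Curved faces are not considered here, and we give no rates of convergence.

The work on Dirichlet polyhedral layers known to us concerns mainly the spectrum below the threshold of the faces. This includes bound states at the corners \cite{DLO,BN,BM}, localization near an edge \cite{CNT}, and gaps for a periodic thin-walled box \cite{N}. We do not know of an earlier resolvent convergence theorem at the threshold of the faces in the presence of edge waves.

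Several ideas used below are borrowed. The GC on the edges, the form of the GC for $G_\ep$, and the exclusion of a small set of parameters come from \cite{MV1,MV2}. The secular equation is the usual one for quantum graphs \cite{KS}. Weighted estimates near conical points are standard in singularly perturbed domains \cite{MNP}. That a threshold resonance may produce a non-Friedrichs extension is known from point interactions \cite{AGHH}, and such extensions on polygons are studied in \cite{Po}.

\section{The GC on the edges.}

Put $L=1/\ep$ and $\Omega^L=L\Omega_\ep$. Let $K^\infty$ be the disjoint union of the tangent cones of $K$ at its vertices. Let $\Omega^\infty$ be the disjoint union of the domains obtained from these cones by (\ref{dom}) with $\ep=1$. The letter $D$ stands for $\Omega^L$ or $\Omega^\infty$, and $A=-\Delta-\lambda_0$. We apply $A$ to functions which belong to $H^1_0$ after multiplication by a cut-off with bounded support. Norms and inner products without an index are those of $L^2$, and a set written as an index restricts the integration. The constants $C,\gamma>0$ may change from line to line.

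Along an edge $e$, away from its ends, $D$ is the product of a line and a cross-section $\Sigma_e$. We use the coordinates $(s,z)$, $z\in\Sigma_e$. If $t_0$ is large, $\Sigma_e$ consists of a bounded part and disjoint channels $\{t>t_0-1\}\times\omega_F$, $F\supset e$, where $t$ is the distance from $e$ measured in $F$. Let $\Sigma^T$ be $\Sigma_e$ with the channels cut at $t=T$.

The operator $A$ in $\Sigma_e$ has finitely many eigenvalues $-\kappa_j^2\le0$. The real orthonormal eigenfunctions $\psi_j$ decay exponentially. We call the mode $j$ \textit{guided} if $\kappa_j>0$ and \textit{flat} if $\kappa_j=0$. The index $j$ includes the name of the edge.

Consider the solutions of $AZ=0$ in $\Sigma_e$ which have the form $c_F\varphi_F+O(e^{-\gamma t})$ in the channels. Let $\cR_e$ be the space of their vectors $c=(c_F)_{F\supset e}$, and let $Q_e$ be the orthogonal projection on $\cR_e$. For $c\in\cR_e$ we denote by $Z_e(c)$ the unique such solution which is orthogonal to all $\psi_j$. The edge is called \textit{non-resonant} if $\cR_e=0$ and it has no flat modes.

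For a function $u$ on $\Sigma_e$ write $u=h_F(t)\varphi_F+u^\perp$ in the channels, with $u^\perp\perp\varphi_F$, and put
\[
\mathfrak a^T(u)=\int_{\Sigma^T}(|\nabla u|^2-\lambda_0|u|^2),\qquad
|u|_T^2=\|u\|^2_{H^1(\Sigma^{t_0})}+\int_{t_0}^T|h'|^2dt+\|u^\perp\|^2_{H^1(\Sigma^T\setminus\Sigma^{t_0})}.
\]

\begin{lemma}\label{l1}
Let $T$ be large, $0\le\vartheta\le1$, $\vartheta=1$ on $\Sigma^{T/2}$ and $\vartheta=0$ outside $\Sigma^T$. If $u\in H^1_0(\Sigma_e)$ and $c=Q_eh(t_0)$, then
\[
C^{-1}|u-Z_e(c)|_T^2\le\mathfrak a^T(u)+C\sum_j|\langle u,\vartheta\psi_j\rangle|^2+Ce^{-\gamma T}|c|^2 .
\]
\end{lemma}

\textbf{Proof.} The second eigenvalue of $\omega_F$ exceeds $\lambda_0$. Hence $\mathfrak a^T(u)+(\lambda_0+1)\|u\|^2_{\Sigma^{t_0}}$ is equivalent to $|u|_T^2$, uniformly in $T\le\infty$. Put
\[
\mathfrak b^T(u)=\mathfrak a^T(u)+\sum(1+\kappa_j^2)|\langle u,\vartheta\psi_j\rangle|^2,
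\]
with $\vartheta=1$ if $T=\infty$. The spectral theorem gives $\mathfrak b^\infty(u)\ge\sum|\langle u,\psi_j\rangle|^2$. This extends to all $u$ with $|u|_\infty<\infty$, since functions with bounded support are dense among them. Thus $\mathfrak b^\infty(u)\le0$ implies that $u\perp\psi_j$ and $Au=0$, that is, $u=Z_e(h(t_0))$.

We claim that $|u|^2_T\le C\mathfrak b^T(u)$ if $Q_eh(t_0)=0$ and $T$ is large. Otherwise there is a sequence with $T\to\infty$, $|u|_T=1$ and $\limsup\mathfrak b^T(u)\le0$. A local weak limit satisfies $\mathfrak b^\infty\le0$ and $Q_eh(t_0)=0$, so it vanishes. Then $\|u\|_{\Sigma^{t_0}}\to0$, which contradicts the equivalence above.

It remains to apply the claim to $u-Z_e(c)$, and to note that $|\mathfrak b^T(Z_e(c),u)|\le Ce^{-\gamma T}|c|\,|u|_T$ for all $u$ by Green's formula. The proof is complete.

\medskip
The limiting Hilbert space $\mathcal H_0$ consists of the pairs $g=(h,b)$, where $h\in L^2(K)$ and $b$ has one component $b_j\in L^2(e)$ for each flat mode of each edge $e$. A \textit{test function} is a pair which is smooth on each closed face and edge, vanishes near the vertices, and satisfies the GC
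\begin{equation}
(h_F)_{F\supset e}\in\cR_e,\qquad(\partial_th_F)_{F\supset e}\perp\cR_e\qquad\text{on each edge }e. \label{gc}
\end{equation}
Let $H_{\min}g=(-\Delta h,-b'')$ on test functions, and let $H_{\max}=H_{\min}^*$. After a rotation of the vector $(h_F)$, the GC (\ref{gc}) are Dirichlet and Neumann conditions. Hence the elements of $D(H_{\max})$ belong to $H^2$ and satisfy (\ref{gc}) away from the vertices. We use the same notions on $K^\infty$. The dilation
\[
g^R=(h(R\,\cdot),\,R^{-1/2}b(R\,\cdot))
\]
satisfies $\|g^R\|=R^{-1}\|g\|$.

Let $(\varrho,\theta)$ be polar coordinates on $K^\infty$ and $\tau=\ln\varrho$. We regard $g$ as the vector function $g(\tau)=(h(e^\tau,\cdot),\,e^{-\tau/2}b(e^\tau))$. Then $g^R(\tau)=g(\tau+\ln R)$, and $H_{\min}$ acts as $e^{-2\tau}(-\partial_\tau^2+\cL)$. Here $\cL$ is $-d^2/d\theta^2$ with the GC (\ref{gc}) on the graph $\{\varrho=1\}$, and $\cL=1/4$ on the flat components. The operator $\cL\ge0$ has discrete spectrum. The numbers $\nu\ge0$ for which $V_\nu=\ker(\cL-\nu^2)\neq0$ will be called \textit{exponents}. The smallest one is denoted by $\nu_0$.

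Near the vertices $H_{\max}$ splits into Bessel operators, which are in the limit circle case exactly when $\nu<1$. For such $\nu$, the $V_\nu$-component of $g\in D(H_{\max})$ is $g_\nu^-\varrho^{-\nu}+g_\nu^+\varrho^\nu+o(\varrho)$, with $-\ln\varrho$ in place of $\varrho^{-\nu}$ if $\nu=0$. The coefficients $g^\pm_\nu\in V_\nu$ take arbitrary values, and
\begin{equation}
\langle H_{\max}g,\tilde g\rangle-\langle g,H_{\max}\tilde g\rangle=\sum_{\nu<1}c_\nu\big(\langle g_\nu^+,\tilde g_\nu^-\rangle-\langle g_\nu^-,\tilde g_\nu^+\rangle\big), \label{green}
\end{equation}
where $c_\nu=2\nu$ for $\nu>0$ and $c_\nu=1$ for $\nu=0$. The deficiency indices are finite and the form domain of the Friedrichs extension lies in $H^1$. Therefore all self-adjoint extensions of $H_{\min}$ have compact resolvent.

\section{Separation of the guided waves.}

Let $F'$ be the part of a face of $LK$ or $K^\infty$ which lies at distance greater than $t_0$ from its sides. If $t_0$ is large, the \textit{layers} $F'\times\omega_F$ are disjoint parts of $D$, and $F'\times\partial\omega_F\subset\partial D$.

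We need a distance to the vertices which does not depend on the transversal variables. On $K^\infty$ take a function $r$ which is homogeneous of degree one, smooth on each sector, equal to $s$ in a narrow angle along each side, and satisfies $\varrho/2\le r\le\varrho$. On $LK$ we replace it by $Lr_1(r/L)$, where $r_1$ is a fixed smooth nondecreasing function, equal to the identity near zero and constant outside a small interval. On $K$ itself we use this definition with $L=1$.

The \textit{wedge} of $e$ is the set $\{r(s)>R_0,\ z\in\Sigma^{T}\}$, where $T=T(s)=c_0r(s)$. If $c_0$ is small and $R_0$ is large, the wedges are disjoint, and together with the layers they cover $D$ outside bounded neighbourhoods of the vertices. We extend $r$ to a smooth function $r\ge1$ on $D$ which, for $r>R_0$, depends only on $s$ in the wedges and is constant on the fibers $\omega_F$ of the layers. Then $|\nabla r|\le C$ and $|\nabla^2r|\le C/r$. We fix $c_1>0$ such that these constructions on $\Omega^L$ and $\Omega^\infty$ agree for $r<e^{10}c_1L$. Put
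\[
\|u\|_*=\|r^{-2}u\|,\qquad\chi_R=\chi(\ln r-\ln R),
\]
where $\chi$ is smooth, $\chi=1$ on $(-\infty,-1]$ and $\chi=0$ on $[1,\infty)$.

Let $0\le\vartheta\le1$ be a smooth function with bounded derivatives, supported in the wedges, and equal to one where $r\ge2R_0$, $z\in\Sigma^{T/2}$. Put $\tp_j=\vartheta\psi_j$. The index $s$ will denote integration over the cross-section of a wedge. We write each function $u$ on $D$ as
\[
u=\sum_ja_j(s)\tp_j+w,\qquad a_j=\langle u,\tp_j\rangle_s .
\]
The differences $\tp_j-\psi_j$ are exponentially small in $r$, and so are all terms which contain $\psi_j$ and a derivative of $\vartheta$. If $Au=f$ and $f_j=\langle f,\tp_j\rangle_s$, we test the equation with functions $b(s)\tp_j$ and obtain
\begin{equation}
-a_j''-\kappa_j^2a_j=f_j+e_j,\qquad Aw=f-\sum f_j\tp_j+e, \label{split}
\end{equation}
\begin{equation}
|e_j|+\|e\|_s+|\langle w,\tp_j\rangle_s|\le Ce^{-\gamma r}(\|u\|_s+\|\partial_su\|_s). \label{err}
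\end{equation}
The norm of $\nabla u$ on any set is bounded by the norms of $u$ and $f$ on its $1$-neighbourhood. We shall use this without comment.

Let $h$ be the $\varphi_F$-component of $w$ on $F'$, extended by zero to the whole face, and let $b_j=a_j$ for the flat modes. This defines the pair $g[u]=(h,b)$. For any pair we put $Jg=h\varphi+\sum_{\rm flat}b_j\tp_j$, where $h\varphi$ means $h\varphi_F$ in the layers and zero elsewhere. Finally,
\[
u^\flat=w+\sum_{\rm flat}a_j\tp_j,\qquad[u]=\|w\|+\sum_{\rm flat}\|a_j\| .
\]
Thus $u^\flat$ is $u$ without its guided waves.

\begin{lemma}\label{l2}
Fix $n>1$. Let $R$ be large, and let either $D=\Omega^\infty$, or $D=\Omega^L$ and $R=L$. Let $Au=f$ in $D'=\{R/(2n)<r<2nR\}$, $g=g[u]$, and
\[
m=R^{-1}[u]_{D'}+R\|f\|_{D'}+R^{-5}\|u\|_{D'} .
\]
Then

1) $\|\nabla r\cdot\nabla u^\flat\|\le Cm$ and $\|u^\flat-Jg\|\le CR^{1/2}m$ on $\{R/n<r<nR\}$;

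2) $g^R/m$ belongs to a compact subset of $L^2(\{1/n<r<n\})$ which does not depend on $u$ and $R$;

3) for each test function $\xi$ supported in $\{1/n<r<n\}$,
\[
|\langle g^R,H_{\min}\xi\rangle-\langle f,J\xi^{1/R}\rangle|\le C_\xi R^{-1/2}m .
\]
\end{lemma}

\textbf{Proof.} Let $\eta$ be a fixed smooth function of $r/R$, supported in $D'$ and equal to one for $R/n\le r\le nR$. By (\ref{split}) and (\ref{err}), $\|\eta Aw\|\le Cm/R$. Hence
\[
\int(|\nabla(\eta w)|^2-\lambda_0|\eta w|^2)={\rm Re}\,\langle Aw,\eta^2w\rangle+\|w\nabla\eta\|^2\le Cm^2 .
\]
We apply Lemma \ref{l1} on each cross-section of the wedges. Its last two terms are exponentially small. Outside the wedges we use the spectral gap of $\omega_F$. With $c(s)=Q_eh(s,t_0)$, and with $\nabla_F$ denoting the gradient along the face, we get
\begin{equation}
\sum_e\int\eta^2\big(\|\partial_sw\|_s^2+|w-Z_e(c(s))|_T^2\big)ds
+\int_{\rm outside}\eta^2\big(|\nabla_Fw|^2+|w-h\varphi|^2\big)\le Cm^2 . \label{en}
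\end{equation}
In particular, $\|\eta\nabla h\|_{F'}\le Cm$. Together with the trace inequality on $(t_0,T)$, this gives, in $L^2(ds)$,
\begin{equation}
\|\eta h(\cdot,t_0)\|\le CR^{1/2}m,\qquad\|\eta(I-Q_e)h(\cdot,t_0)\|\le Cm . \label{tr}
\end{equation}
For a flat mode, (\ref{split}) gives $\|\eta a_j'\|\le Cm$. Since $u^\flat-Jg=w-h\varphi$ and $\|w-h\varphi\|_s\le|w-Z_e(c)|_T+C|c|$, statement 1) follows. Statement 2) follows from Rellich's theorem, because the convex sets $F'/R$ have uniformly bounded $H^1$-extension operators.

To prove 3), we write $\xi$ for $\xi^{1/R}$, so that $|\nabla^k\xi|\le CR^{-k}$ on the faces. For the flat components the assertion follows directly from (\ref{split}), and we assume that they vanish. Let $\zeta$ be the product, over the sides of a face, of smooth functions of $t$ which vanish for $t\le t_0$ and equal one for $t\ge t_0+1$. Let $\xi_e(s)\in\cR_e$ be the trace of $\xi$ on $e$. Put
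\begin{equation}
\hat\xi=\zeta\xi\varphi+\sum_e\vartheta\,\big(Z_e(\xi_e)-\zeta\xi_e\varphi\big)\in H^1_0(D). \label{lift}
\end{equation}
Then $\|\hat\xi-\xi\varphi\|\le CR^{1/2}$, $\|\partial_s(\hat\xi-\xi\varphi)\|\le CR^{-1/2}$ and $|\langle\hat\xi,\tp_j\rangle_s|\le C$. By (\ref{split}),
\[
\langle Aw,\hat\xi\rangle=\langle f,\xi\varphi\rangle+O(R^{-1/2}m).
\]
On a cross-section, $\hat\xi=Z_e(\xi_e)+\zeta(\xi-\xi_e)\varphi$ up to an exponentially small term. The form $\mathfrak a^T(w,Z_e(\xi_e))$ is exponentially small too. Therefore, with the same accuracy,
\[
\mathfrak a^T(w,\hat\xi)=\sum_F\int_{t_0}^T\partial_th\;\partial_t\big(\zeta(\bar\xi-\bar\xi_e)\big)dt .
\]
The function $\partial_t(\zeta(\xi-\xi_e))-\partial_t\xi$ is $O(1/R)$ and vanishes for $t>t_0+1$. Using (\ref{en}), we conclude that
\[
\langle Aw,\hat\xi\rangle=\sum_F\int_{F'}\nabla h\cdot\nabla\bar\xi+O(R^{-1/2}m).
\]
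We integrate by parts. The vector $\partial_t\xi(s,0)$ is $O(1/R)$ and is orthogonal to $\cR_e$, and $\partial_t\xi(s,t_0)-\partial_t\xi(s,0)=O(R^{-2})$. By (\ref{tr}) the boundary terms are $O(R^{-1/2}m)$. The proof is complete.

\medskip
Next we reduce the problem near the vertices to ordinary differential equations. Put
\[
M(\tau)=e^{-\tau}[u]_{\{\tau\le\ln r\le\tau+1\}},\qquad M^+(\tau)=\sup_{|\tau'-\tau|\le5}M(\tau'),
\]
\[
E(\tau)=e^\tau\|Au\|_{\{|\ln r-\tau|<5\}}+e^{-3\tau}\|u\|_* .
\]
So $M(\tau)$ is the mean amplitude of $u^\flat$ at the distance $e^\tau$ from the vertices. We use Lemma \ref{l2} with $n=e^4$ and $R=e^\tau$. On $\Omega^L$ this is allowed for $R\le c_1L$. Then $m\le C(M^++E)$, and statement 1) gives
\begin{equation}
\|[A,\chi_R]u^\flat\|\le CR^{-1}(M^++E)(\ln R). \label{com}
\end{equation}

Let $\Pi$ be the projection on the sum of the spaces $V_\nu$ with $\nu$ below some large bound, greater than $2$. Let $k\ge0$ be a smooth even mollifier supported in $[-1,1]$. Put
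\[
Y(\tau)=\int k(\tau'-\tau)\,\Pi g(\tau')\,d\tau',\qquad g=g[u].
\]
When $\Pi$ increases and $k$ concentrates at zero, the map $g\mapsto Y$ tends strongly to the identity. The convergence is uniform on the compact set from statement 2). Hence we can fix $\Pi$ and $k$ so that, for all $u$ and all sufficiently large $\tau$,
\begin{equation}
M(\tau)\le C\sup_{|\tau'-\tau|\le2}|Y(\tau')|+e^{-11}M^+(\tau)+CE(\tau). \label{n1}
\end{equation}
Statement 3), with $\xi=k(\tau)\Phi$ and $\Phi\in V_\nu$, gives
\begin{equation}
|Y''-\cL Y|\le C(e^{-\tau/2}M^++E). \label{n2}
\end{equation}
Obviously, $|Y|\le CM^+$. From now on we take $\chi'=-k$.

We identify $H_\ep$ with $L^2A$ in the space $L^2(\Omega^L)$ with the norm $\|u\|_L=L^{-1}\|u\|$, and we put $\|u\|_H=\|u\|_L+\|H_\ep u\|_L$. Note that $\|Au\|\le L^{-1}\|u\|_H$.

\begin{lemma}\label{l3}
1) Let $\beta=0$ or $0<\beta<\min(\nu_0,1)$. For large $L$ and $u\in D(H_\ep)$,
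\[
\sup_{\tau\ge0}e^{\beta\tau}M(\tau)\le C(\|u\|_*+L^\beta\|u\|_H).
\]

2) If $\nu_0>0$ and $u$ is a function on $\Omega^\infty$ with bounded $M$, then $\sup M\le C(\|u\|_*+\|rAu\|)$.
\end{lemma}

\textbf{Proof.} Denote the supremum in 1) by $M_\beta$ and the sum in brackets by $B$. Let $\tau_1$ be a large constant and $\tau_2=\ln(c_1L)$. Outside $[\tau_1+2,\tau_2-2]$ we have $e^{\beta\tau}M\le C(\tau_1)B$. The same bound holds for $e^{\beta\tau}|Y|$ at $\tau_1$ and $\tau_2$. On $[\tau_1,\tau_2]$ the $V_\nu$-component $y$ of $Y$ satisfies
\[
e^{\beta\tau}|y''-\nu^2y|\le C\big(e^{-\tau/2}M_\beta+(e^{\tau-\tau_2}+e^{-\tau})B\big).
\]
If $\nu>\beta$, we use the maximum principle with the barrier $e^{-\beta\tau}$. If $\nu=\beta=0$, we use the bound $\min(\tau-\tau_1,\tau_2-\tau)$ for the Green function of the interval. In both cases
\[
e^{\beta\tau}|y|\le Ce^{-\tau_1/2}M_\beta+C(\tau_1)B .
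\]
We substitute this in (\ref{n1}) and absorb the terms with $M_\beta$ by taking $\tau_1$ large. The proof of 2) is the same, with $\tau_2=\infty$ and $E\le C(\|u\|_*+\|rAu\|)$.

\medskip
It remains to describe the guided modes. Measure $s$ from one end of the edge, and define the outgoing and incoming amplitudes $p_j(s)$, $q_j(s)$ for this end by
\[
a_j=\kappa_j^{-1/2}(p_je^{i\kappa_js}+q_je^{-i\kappa_js}),\qquad
a_j'=i\kappa_j^{1/2}(p_je^{i\kappa_js}-q_je^{-i\kappa_js}).
\]
They vanish near $s=0$, and $|p_j'|+|q_j'|\le C|f_j+e_j|$. Let $W(u)$ be the supremum of all $|p_j|$ and $|q_j|$. Put $I(u)=L^{-1/2}\|u\|_H$ on $\Omega^L$ and $I(u)=\|rAu\|$ on $\Omega^\infty$. Then $\int|f_j|ds\le CI(u)$, and hence
\begin{equation}
W(u)\le C(\|u\|_*+I(u)),\qquad\int_{r>R}(|p_j'|+|q_j'|)ds\le C(e^{-\gamma R}\|u\|_*+I(u)). \label{amp}
\end{equation}
Summation over dyadic annuli gives
\begin{equation}
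\|r^{-2}u\|_{\{r>R\}}\le CR^{-1}(\sup M+W(u)). \label{tail}
\end{equation}
If $\tilde a(s)$ has bounded amplitudes $\tilde p,\tilde q$, then an integration by parts in $s$ gives
\begin{equation}
\langle u,[A,\chi_R](\tilde a\tp_j)\rangle=2i\int(p_j\bar{\tilde p}-q_j\bar{\tilde q})\,\partial_s\chi_R\,ds+O(e^{-\gamma R}\|u\|_*). \label{wr}
\end{equation}

\section{Scattering solutions at the vertices.}

\begin{definition}
The space $\cS$ consists of the solutions of $Au=0$ in $\Omega^\infty$ with $\|u\|_{\{r<R\}}=O(R)$. The vectors $p(u)$, $q(u)$ are the limits of their amplitudes as $s\to\infty$. The space $\cN$ consists of those $u\in\cS$ for which $p(u)=q(u)=0$ and $\|u\|_{\{r<R\}}=o(R)$.
\end{definition}

The limits exist by (\ref{amp}) and are approached exponentially fast. The function $M$ is bounded for $u\in\cS$, and the last condition in the definition means that $M\to0$.

An element $\Phi\in V_0$ is constant on each sector, and its values at $e$ form a vector in $\cR_e$. Let $U_\Phi$ be the function $\hat\Phi$ from (\ref{lift}), cut off near the vertices. The functions $AU_\Phi$, $\nabla r\cdot\nabla U_\Phi$ and $\langle U_\Phi,\tp_j\rangle_s$ decay exponentially, and $g[U_\Phi]^R\to\Phi$.

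\begin{lemma}\label{l5}
1) For each $u\in\cS$ there are $\Phi\in V_0$ and $\beta>0$ such that $M=O(e^{-\beta\tau})$ for the function $u-U_\Phi$.

2) Let $\Phi=0$. Then either $M=O(e^{-\beta\tau})$ with some $\beta>1$, or there are $\nu\in(0,1]$ and $0\ne\Phi_\nu\in V_\nu$ such that
\begin{equation}
M=O(e^{-\nu\tau}),\qquad R^\nu g[u]^R\to\varrho^{-\nu}\Phi_\nu\ \text{ in }L^2_{loc}(\{\varrho>0\}),\quad R\to\infty . \label{lead}
\end{equation}
\end{lemma}

\textbf{Proof.} For the functions in question $E=O(e^{-3\tau})$. Suppose that $M=O(e^{-\beta\tau})$ with $0\le\beta\le1$. Let $\beta'\in(\beta,\beta+1/2)$ be such that $(\beta,\beta')$ contains no exponents. By (\ref{n2}), $Y''-\cL Y=O(e^{-(\beta+1/2)\tau})$, while $Y=O(e^{-\beta\tau})$. Solving this system, we find
\[
Y=e^{-\beta\tau}\Phi'+O(e^{-\beta'\tau}),\qquad\Phi'\in V_\beta .
\]
If $\Phi'=0$, we multiply (\ref{n1}) by $\min(e^{\beta'\tau},ne^{\beta\tau})$, take the supremum, absorb the term with $M^+$, and let $n\to\infty$. This gives $M=O(e^{-\beta'\tau})$.

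Take first $\beta=0$ and $\Phi=\Phi'$. The coefficient $\Phi'$ vanishes for $u-U_\Phi$, and this proves 1).

To prove 2), we repeat the step. After finitely many steps we either pass $\beta=1$, or arrive at $\beta=\nu\le1$ with $\Phi'\ne0$. In the second case the family $R^\nu g[u]^R$ is precompact in $L^2_{loc}$ by Lemma \ref{l2}. Each limit solves $g''=\cL g$ on the whole axis, and its norm on $[\tau,\tau+1]$ is $O(e^{-\nu\tau})$. Hence it equals $e^{-\nu\tau}\Phi_\nu$ with $\Phi_\nu\in V_\nu$. The relation $\Phi'=\Phi_\nu\int k(\tau)e^{-\nu\tau}d\tau$ shows that the limit is unique and is not zero. The proof is complete.

\medskip
The following consequence of (\ref{amp}), (\ref{tail}) and Rellich's theorem will be used several times.

\medskip\noindent
\textbf{(C)} \textit{Consider a sequence of functions on $\Omega^\infty$, or on $\Omega^L$ with $L\to\infty$, such that $\|u\|_*=1$, $\sup M\le C$ and $I(u)\to0$. Then a subsequence converges in $L^2_{loc}$ to some $u_\infty\in\cS$ with $\|u_\infty\|_*=1$. The amplitudes of $u$ at infinity (on $\Omega^L$, in the middle thirds of the edges) converge to $p(u_\infty)$, $q(u_\infty)$.}

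\begin{lemma}\label{l6}
1) The space $\cN$ is finite dimensional.

2) $|p(u)|=|q(u)|$ for $u\in\cS$. Hence there is a unitary matrix $S$, block diagonal with respect to the vertices, such that $p(u)=Sq(u)$ on $\cS$.

3) If $\nu_0>0$, then $p(u)$, $u\in\cS$, takes all values, and $S$ is unique.
\end{lemma}

\textbf{Remark.} If $\nu_0=0$, we fix any $S$ with property 2). Theorem \ref{t1} holds for every such choice.

\medskip
\textbf{Proof.} 1) Let $N\in\cN$. By (\ref{com}), $\|\chi_{c_1L}N\|_H\to0$ as $L\to\infty$. Lemma \ref{l3} with $\beta=0$, applied to $\chi_{c_1L}N$, gives $\sup M\le C\|N\|_*$. By (C), the unit sphere of $\cN$ in the norm $\|\cdot\|_*$ is precompact.

2) We have $0=\langle Au,\chi_Ru\rangle=\langle u,[A,\chi_R]u\rangle$. By (\ref{wr}), the guided part of the second factor contributes $-2i(|p(u)|^2-|q(u)|^2)+o(1)$. By (\ref{com}), $\langle u-u^\flat,[A,\chi_R]u^\flat\rangle=O(R^{-1/2})$. The imaginary part of $\langle u^\flat,[A,\chi_R]u^\flat\rangle$ is bounded by the norm of $C\nabla r\cdot\nabla u^\flat$ on the support of $\nabla\chi_R$. This norm tends to zero by Lemmas \ref{l5} and \ref{l2}, applied to $u-U_\Phi$.

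3) Fix $R_1$ such that no nonzero $N\in\cN$ vanishes on $\{r<R_1\}$. Here and below, a function on $D$ is called \textit{reduced} if it is orthogonal to $\cN$ in $L^2(\{r<R_1\})$. Let $\mathcal T$ be the span of $\cN$, of the outgoing waves $o_j=e^{i\kappa_js}\tp_j$, and of the functions in the domain of $A$ with bounded support. We claim that
\[
\|u\|_*\le C\|rAu\|\qquad\text{for reduced }u\in\mathcal T .
\]
Otherwise Lemma \ref{l3} and (C) give a reduced $0\ne u_\infty\in\cS$ with $q(u_\infty)=0$. Then $p(u_\infty)=0$ by 2), and $u_\infty\in\cN$ by Lemma \ref{l5}, since $V_0=0$. This is impossible.

The function $Ao_l$ decays exponentially, and it is orthogonal to $\cN$ by (\ref{wr}). Hence $|\langle u,Ao_l\rangle|\le C\|rAu\|$ on $\mathcal T$. By the Riesz theorem there is $u_1$ such that $r^{-1}u_1\in L^2$ and $\langle Au,u_1\rangle=\langle u,Ao_l\rangle$ on $\mathcal T$. Taking $u=\chi_R\tilde u$, we see that $|\langle A\tilde u,\chi_Ru_1\rangle|\le C_R\|\tilde u\|_{H^1}$ on the domain of $A$. So $\chi_Ru_1\in H^1_0$ and $Au_1=Ao_l$. Taking $u=o_j$ and using (\ref{wr}), we get $p(u_1)=0$. Thus $o_l-u_1\in\cS$, and its vector $p$ is a nonzero multiple of the $l$-th basis vector. The proof is complete.

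\medskip
Now we can define the limiting objects.

\begin{definition}
For $0<\nu<1$, let $\Lambda_\nu\subset V_\nu$ be the space of all $\Phi_\nu$ for which (\ref{lead}) holds with some $u\in\cN$. Put $\Lambda_0=0$. The operator $H_0$ is the restriction of $H_{\max}$ by the vertex conditions
\begin{equation}
g_\nu^-\in\Lambda_\nu,\qquad g_\nu^+\perp\Lambda_\nu,\qquad0\le\nu<1 . \label{vc}
\end{equation}
Let $\cN_1$ consist of the elements of $\cN$ with $M=O(e^{-\tau})$, and let $n_0=\dim\cN_1$.
\end{definition}

The operator $H_0$ is self-adjoint by (\ref{green}).

The components of $p$ and $q$ are indexed by a guided mode and an end of its edge. A wave which leaves one end with the amplitude $p_j$ arrives at the other end with the amplitude $e^{i\kappa_jl_eL}p_j$. Let $\Theta(L)$ be this unitary map, and put
\[
X=\{L\in\mathbb{R}:\ \det(I-\Theta(L)S)=0\}.
\]
If there are no guided modes, $X$ is empty. The arguments of the eigenvalues of $\Theta(L)S$ increase with $L$ at a speed between $\min\kappa_jl_e>0$ and $\max\kappa_jl_e$. Therefore $X$ has a bounded number of points in each unit interval, and
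\begin{equation}
\|(I-\Theta(L)S)^{-1}\|\le C_\delta\qquad\text{if }\ \mathrm{dist}(L,X)\ge\delta . \label{sec}
\end{equation}

The operator $G_\ep$ acts on vectors with one component $a_j\in L^2(e)$ for each guided mode. It is given by $-a_j''-\ep^{-2}\kappa_j^2a_j$ with the GC
\begin{equation}
\kappa^{1/2}a-i\ep\kappa^{-1/2}a'=S(\kappa^{1/2}a+i\ep\kappa^{-1/2}a') \label{gg}
\end{equation}
at the vertices. Here $\kappa={\rm diag}(\kappa_j)$ and the derivatives are directed into the edges. On the magnified edges (\ref{gg}) reads $p(0)=Sq(0)$. Since $S$ is unitary, $G_\ep$ is self-adjoint.

\section{Resolvent convergence of the operator $H_\ep$.}

We compare the spaces by means of the operators
\[
J_\ep g=Jg^{1/L},\qquad J_\ep'a=L^{1/2}\sum_{\rm guided}a_j(s/L)\tp_j .
\]
They are uniformly bounded. For each $g\in\mathcal H_0$ we have $\|J_\ep g\|_L\to\|g\|$ and $J_\ep'^*J_\ep g\to0$, as one checks first on test functions. Let $P_\ep$ be the orthogonal projection on $\chi_{c_1L}\cN_1$. Its rank is $n_0$ for small $\ep$.

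\begin{theorem}\label{t1}
Let $\Omega_\ep$ be any family (\ref{dom}), $\mu\notin\mathbb{R}$ and $\delta>0$. If $\ep\to0$ and $\mathrm{dist}(\ep^{-1},X)\ge\delta$, then
\[
\big\|(H_\ep-\mu)^{-1}-J_\ep(H_0-\mu)^{-1}J_\ep^*+\mu^{-1}P_\ep\big\|\to0 .
\]
\end{theorem}

\begin{theorem}\label{t2}
Let $\nu_0>1/2$ and $\mu\notin\mathbb{R}$. Then, as $\ep\to0$ without any restriction,
\[
\big\|(H_\ep-\mu)^{-1}-J_\ep(H_0-\mu)^{-1}J_\ep^*-J_\ep'(G_\ep-\mu)^{-1}J_\ep'^*+\mu^{-1}P_\ep\big\|\to0 .
\]
\end{theorem}

\textbf{Remarks.} 1) Consider the spectral subspaces of $H_0$ and $G_\ep$ for a bounded interval. On them $J_\ep$ and $J_\ep'$ are asymptotically isometric, and their ranges are asymptotically orthogonal to each other and to the range of $P_\ep$ (see (\ref{conc}) and (\ref{gnc}) below). Hence the eigenvalues of $H_\ep$ in a bounded interval are asymptotically those of $H_0\oplus0_{\mathbb{C}^{n_0}}$ in Theorem \ref{t1}, and those of $H_0\oplus0_{\mathbb{C}^{n_0}}\oplus G_\ep$ in Theorem \ref{t2}, with multiplicities.

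2) If $\delta$ tends to zero slowly enough, Theorem \ref{t1} gives convergence along a set of values of $\ep$ which has density one at $\ep=0$.

3) If all edges are non-resonant, the exponents are the positive integer multiples of $\pi/\alpha$, where $\alpha<\pi$ runs over the angles of the faces. So $\nu_0>1$, the conditions (\ref{vc}) are void, and $H_0$ is the Dirichlet Laplacian on the faces.

4) Zero is an eigenvalue of $G_\ep$ exactly when $\ep^{-1}\in X$, and $X$ is unbounded above if there is a guided mode. If, in addition, $\nu_0>1/2$, then $H_\ep$ has an extra eigenvalue near zero for these $\ep$, and the conclusion of Theorem \ref{t1} fails along them.

\medskip
The main step of the proofs is the following a priori estimate.

\begin{lemma}\label{l10}
Let $L$ be large and let $u\in D(H_\ep)$ be reduced.

1) If $\mathrm{dist}(L,X)\ge\delta$, then $\|u\|_*+W(u)+\sup M\le C_\delta\|u\|_H$.

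2) If $\nu_0>1/2$, then $\|u\|_*+W(u)+\sup e^{\tau/2}M\le CL^{1/2}\|u\|_H$.
\end{lemma}

\textbf{Proof.} By Lemma \ref{l3} and (\ref{amp}), it is enough to estimate $\|u\|_*$.

Suppose that 2) fails. Then there is a sequence with $L\to\infty$, $\|u\|_*=1$ and $L^{1/2}\|u\|_H\to0$. Lemma \ref{l3} with $\beta=1/2$ and (C) give a reduced $0\ne u_\infty\in\cS$ with $M=O(e^{-\tau/2})$. We have $\int|a_j|^2ds\le\|u\|^2=o(L)$, while the amplitudes converge to constants on intervals of length of order $L$. Hence $p(u_\infty)=q(u_\infty)=0$ and $u_\infty\in\cN$, a contradiction.

Suppose that 1) fails along a sequence with $\|u\|_*=1$ and $\|u\|_H\to0$. Then $\sup M+W(u)\le C$, and (C) gives a reduced limit $0\ne N\in\cS$. We may assume that $\Theta(L)\to\Theta$. Comparing the amplitudes for the two ends in the middle of each edge, we get $q(N)=\Theta p(N)=\Theta Sq(N)$. So $q(N)=p(N)=0$ by (\ref{sec}). Let $\Phi\in V_0$ and $\beta\in(0,1/2)$ be given by Lemma \ref{l5} for $N$. It remains to show that $\Phi=0$, since then $N\in\cN$.

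Let $h$ and $Y$ refer to $u$, let $y=\langle Y,\Phi\rangle$, and let $R=e^\tau\le c_1L$ be large. By (\ref{com}) for $N-U_\Phi$ and the properties of $U_\Phi$,
\[
\|[A,\chi_R]N+(\Delta\chi_R)\Phi\varphi\|\le CR^{-1-\beta}.
\]
The norm of $u$ on the support of $\nabla\chi_R$ is $O(R)$. The terms $a_j\tp_j$ contribute $O(R^{-1/2})$ to $\langle u,(\Delta\chi_R)\Phi\varphi\rangle$. Hence the identity $\langle Au,\chi_RN\rangle=\langle u,[A,\chi_R]N\rangle$ implies
\[
\int_{K^\infty}h\,\bar\Phi\,\Delta\chi_R=O(R^{-\beta}+R\|Au\|).
\]
The function $(\chi(\ln r)-\chi(\ln\varrho))\Phi$ is a test function. By Lemma \ref{l2}, we can therefore replace $\chi_R$ in the last integral by $\chi(\ln\varrho-\tau)$, with an error of the same order. The integral then becomes $y'(\tau)$, since $\chi'=-k$. Thus
\[
|y'(\tau)|\le C(e^{-\beta\tau}+e^\tau L^{-1}\|u\|_H).
\]
At $\tau_2=\ln(c_1L)$ we have $|y(\tau_2)|\le C\|u\|_H$. Integration from $\tau$ to $\tau_2$ gives $|y(\tau)|\le C(e^{-\beta\tau}+\|u\|_H)$. Let $L\to\infty$ and then $\tau\to\infty$. The left-hand side tends to $\|\Phi\|^2$, so $\Phi=0$. The proof is complete.

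\medskip
In both cases of the lemma, reduced functions do not concentrate at the vertices:
\begin{equation}
\|u\|_{L,\{r<\alpha L\}}+\|u^\flat\|_{L,\{r<\alpha L\}}\le C\alpha^{1/2}\|u\|_H,\qquad L^{-1}\le\alpha\le1 . \label{nc}
\end{equation}

\textbf{Proof of Theorems \ref{t1} and \ref{t2}.} We consider a sequence $L\to\infty$ which satisfies the assumptions of one of the theorems, and we pass to subsequences freely.

\textit{Step 1. Limits.} Let $\|u\|_H\le C$. By Lemma \ref{l2} with $R=L$ and a diagonal argument, $g[u]^L$ converges in $L^2$ away from the vertices to some $g\in\mathcal H_0$. We call $g$ the limit of $u$. The same lemma shows that $g\in D(H_{\max})$ and that, for each $\alpha>0$,
\begin{equation}
\|u^\flat-J_\ep g\|_{L,\{r>\alpha L\}}\to0,\qquad J_\ep^*u\rightharpoonup g,\qquad J_\ep^*H_\ep u\rightharpoonup H_{\max}g . \label{lim}
\end{equation}

\textit{Step 2. The elements of $\cN$.} Choose $N_i\in\cN$ with leading terms $\varrho^{-\nu_i}\Phi_i$, $0<\nu_i<1$, such that the $\Phi_i$ form bases of the spaces $\Lambda_\nu$. By Lemma \ref{l5}, the $N_i$ and $\cN_1$ span $\cN$. Put $n_i=L^{\nu_i}\chi_{c_1L}N_i$ and $s_i=\chi_{c_1}\varrho^{-\nu_i}\Phi_i$. The guided part of $N_i$ decays exponentially, and $\|n_i\|_{L,\{r<\alpha L\}}\le C\alpha^{1-\nu_i}$. From (\ref{lead}), (\ref{com}) and (\ref{split}) we obtain
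\begin{equation}
\|n_i-J_\ep s_i\|_L\to0,\qquad\|n_i\|_H\le C,\qquad J_\ep'^*H_\ep n_i\to0 . \label{ni}
\end{equation}

Next, for each $\alpha>0$, uniformly in $u_0\in\chi_{c_1L}\cN_1$,
\begin{equation}
\|H_\ep u_0\|_L+\|u_0\|_{L,\{r>\alpha L\}}=o(\|u_0\|_L). \label{conc}
\end{equation}
Indeed, let $u_0=\chi_{c_1L}N_L$, where $N_L\to N\ne0$ in the finite dimensional space $\cN_1$. Let $\ell(N)$ be the coefficient of $\varrho^{-1}$ in (\ref{lead}). It is linear in $N$, and $M=o(e^{-\tau})$ on its kernel. By (\ref{com}), the left-hand side of (\ref{conc}) is at most $C_\alpha L^{-1}(\|\ell(N)\|+o(1))$. On the other hand, $\liminf L\|u_0\|_L\ge\|N\|>0$, and $\|N\|=\infty$ if $\ell(N)\ne0$. This proves (\ref{conc}).

\textit{Step 3. The vertex conditions.} Let $\|f\|_L\le1$, $J_\ep^*f\rightharpoonup f_0$ and $u=(H_\ep-\mu)^{-1}f$. We write
\[
u=\sum x_in_i+u_0+u_1,\qquad u_0\in\chi_{c_1L}\cN_1,\quad u_1\text{ reduced}.
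\]
Put $x=\sum|x_i|+\|u_0\|_L$. Then $\|u_1\|_H\le C(1+x)$.

Consider any reduced sequence which is bounded in $\|\cdot\|_H$. By Lemma \ref{l10}, the mean amplitude of its limit near the vertices is $O(1)$ in the case of Theorem \ref{t1}, and $O(\varrho^{-1/2})$ in the case of Theorem \ref{t2}. In both cases all coefficients $g_\nu^-$ of this limit vanish.

Suppose that $x\to\infty$, and divide by $x$. Then $u/x\to0$. The term $u_0/x$ concentrates at the vertices by (\ref{conc}), and the other terms do not, by (\ref{nc}) and (\ref{ni}). Hence $u_0/x\to0$. It follows that a nontrivial combination of the $s_i$ is the limit of a bounded reduced sequence, which is impossible. Thus $x$ is bounded.

We may assume that the $x_i$ converge. The limit of $u$ is $g=\sum(\lim x_i)s_i+g_1$, where $g_1$ is the limit of $u_1$. Therefore $g_\nu^-\in\Lambda_\nu$. The function $H_\ep n_i$ vanishes for $r<c_1L/e$. So (\ref{lim}) and (\ref{ni}) allow us to pass to the limit in the identity $\langle H_\ep u,n_i\rangle_L=\langle u,H_\ep n_i\rangle_L$. We get $\langle H_{\max}g,s_i\rangle=\langle g,H_{\max}s_i\rangle$. By (\ref{green}) this means that $g_\nu^+\perp\Lambda_\nu$. Hence $g\in D(H_0)$, and $g=(H_0-\mu)^{-1}f_0$ by (\ref{lim}). Since this resolvent is compact, $(H_0-\mu)^{-1}J_\ep^*f\to g$.

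\textit{Step 4. End of the proof of Theorem \ref{t1}.} Put $a=J_\ep'^*u_1$, so that $u_1=u_1^\flat+J_\ep'a$. By (\ref{nc}), (\ref{lim}) and (\ref{ni}),
\[
u=J_\ep g+J_\ep'a+u_0+o(1)\quad\text{in the norm }\|\cdot\|_L .
\]
The first two terms do not concentrate at the vertices, so $u_0=P_\ep u+o(1)$. Also $\|H_\ep P_\ep\|\to0$ by (\ref{conc}), and hence $P_\ep u=-\mu^{-1}P_\ep f+o(1)$. We arrive at
\begin{equation}
u=J_\ep(H_0-\mu)^{-1}J_\ep^*f-\mu^{-1}P_\ep f+J_\ep'a+o(1). \label{fin}
\end{equation}
In the case of Theorem \ref{t1}, $\|J_\ep'a\|_L\le CL^{-1/2}W(u_1)\to0$. The sequence $f$ was arbitrary, so the convergence holds in the operator norm. Theorem \ref{t1} is proved.

\textit{Step 5. The edge waves.} Let $\nu_0>1/2$. In view of (\ref{fin}), we have to show that $a=(G_\ep-\mu)^{-1}J_\ep'^*f+o(1)$. We work on the magnified edges, with the norm $L^{-1}\|\cdot\|$. There $a$ is the vector of the guided coefficients $a_j$ of $u_1$, and $G_\ep$ acts as $L^2(-d^2/ds^2-\kappa_j^2)$.

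Let $a_j^\sharp$ solve $-(a_j^\sharp)''-\kappa_j^2a_j^\sharp=\langle Au_1,\tp_j\rangle_s$ and have the same Cauchy data as $a_j$ in the middle of the edge. By (\ref{err}) and Lemma \ref{l10}, the difference $a_j-a_j^\sharp$ and its derivative are $O(L^{1/2}e^{-\gamma r})$. In particular, $a-a^\sharp\to0$. Let $p^\sharp$, $q^\sharp$ be the amplitudes of $a^\sharp$ at the ends of the edges. We claim that
\begin{equation}
p^\sharp-Sq^\sharp=o(L^{-1/2}). \label{mis}
\end{equation}

Fix $\Psi\in\cS$ and a small $\alpha>0$, and put $R=\alpha L$. By Lemma \ref{l5}, $M=O(e^{-\beta\tau})$ for $\Psi$, with $\beta=\min(\nu_0,1)>1/2$. Consider the identity
\[
\langle Au_1,\chi_R\Psi\rangle=\langle u_1,[A,\chi_R]\Psi\rangle .
\]
Its left-hand side is $O(L^{-1}R^{1/2})$. The norm of $u_1$ on the support of $\nabla\chi_R$ is $O((LR)^{1/2})$. So, by (\ref{com}), $\Psi^\flat$ contributes $O(\alpha^{-1/2}R^{-\beta})$ to the right-hand side. On the same support, the amplitudes of $a$ differ from $p^\sharp$, $q^\sharp$ by $O(L^{-1}R^{1/2})$. Now (\ref{wr}) and the relation $p(\Psi)=Sq(\Psi)$ give
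\[
|\langle p^\sharp-Sq^\sharp,p(\Psi)\rangle|\le C\alpha^{1/2}L^{-1/2}+C_\alpha L^{-\beta}.
\]
The number $\alpha$ is arbitrary, and so is the vector $p(\Psi)$, by Lemma \ref{l6}. This proves (\ref{mis}).

At each end of each edge we subtract from $a_j^\sharp$ the function
\[
\kappa_j^{-1/2}(p^\sharp-Sq^\sharp)_j\,e^{i\kappa_js}\,\chi(\ln s-\ln(c_1L)).
\]
The result $\tilde a$ satisfies (\ref{gg}). The correction tends to zero. So does its image under $L^2(-d^2/ds^2-\kappa_j^2)$, whose norm is at most $CL^{1/2}|p^\sharp-Sq^\sharp|$. Hence $\tilde a-a\to0$ and $G_\ep\tilde a-J_\ep'^*H_\ep u_1\to0$. Using (\ref{ni}) and (\ref{conc}), we obtain
\[
a=(G_\ep-\mu)^{-1}J_\ep'^*(H_\ep-\mu)u_1+o(1)=(G_\ep-\mu)^{-1}J_\ep'^*(f+\mu u_0)+o(1).
\]

It remains to remove $u_0$. If a function is bounded in the graph norm of $G_\ep$, its amplitudes vary along an edge by $O(L^{-1/2})$. Since its norm is bounded, they are $O(L^{1/2})$. Consequently,
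\begin{equation}
\|1_{\{r<\alpha L\}}(G_\ep-\bar\mu)^{-1}\|\le C\alpha^{1/2}. \label{gnc}
\end{equation}
The adjoint estimate and (\ref{conc}) show that $(G_\ep-\mu)^{-1}J_\ep'^*u_0\to0$. The proof of Theorem \ref{t2} is complete.

\section{Examples.}

\textbf{1. Edge waves in an $\ep$-neighbourhood.} Let $d=3$, let all $B_\sigma$ be the unit ball, and let two faces meet along $e$ at the angle $\pi-\alpha$, $0<\alpha<\pi$. Then $\Sigma_e$ contains the unit neighbourhood of a broken line. Let $y$ be the distance to this line, and let $u=\cos(\pi y/2)$ for $y<1$ and $u=0$ elsewhere. The two parallel curves at the distance $y$ together have the excess length $(\alpha-2\tan(\alpha/2))y$. Hence $\mathfrak a^\infty(u)=\alpha/2-\tan(\alpha/2)<0$, and $e$ has a guided mode.

\medskip
\textbf{2. A thin-walled box.} Let $K$ be the surface of a rectangular box in $\mathbb{R}^3$ and $B_\sigma=(-1/2,1/2)^3$. Then $\lambda_0=\pi^2$, each $\Sigma_e$ is the L-shaped strip, and $\Omega^\infty$ consists of eight Fichera layers. The L-shaped strip has exactly one eigenvalue below the threshold and no bounded solutions at the threshold \cite{ESS,Pa}. Thus $\nu_0=2$, and Theorem \ref{t2} applies.

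Up to $o(1)$, the spectrum of $H_\ep$ in a bounded interval consists of three parts. These are the Dirichlet eigenvalues of the six rectangles, the eigenvalues of the quantum graph $G_\ep$ on the twelve edges, and $n_0$ zeros. Here $n_0/8$ is the multiplicity (possibly zero) of $\pi^2$ as an eigenvalue of the Fichera layer.

\medskip
\textbf{3. A limit which is not the Friedrichs extension.} Let $K\subset\mathbb{R}^3$ consist of three unit squares which form a planar L. Take $B_\sigma=(-1/2,1/2)^3$ for all cells except the reentrant vertex $v$, and let $B_v$ be the ball of radius $\rho$ centred at the origin. The cross-sections $\Sigma_e$ are strips and half-strips, so there are no guided or flat modes. The exponents at $v$ are $2n/3$, $n\ge1$.

Let $\Omega(\rho)$ be the component of $\Omega^\infty$ at $v$. It is star-shaped, and it is the union of the ball and a plate over a sector with the angle $3\pi/2$. Let $\rho_*$ be the largest $\rho$ for which $A\ge0$ in $\Omega(\rho)$. For $\rho>\rho_*$ there is a positive eigenfunction with a negative eigenvalue. Outside a fixed cylinder around the corner of the plate, it is a series whose radial factors are Macdonald functions, and these decrease.

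We normalize this eigenfunction in a larger cylinder and let $\rho\downarrow\rho_*$. A subsequence converges locally to a function $N\ge0$, $N\ne0$. It satisfies the Dirichlet condition in $\Omega(\rho_*)$, because $\Omega(\rho)\subset(\rho/\rho_*)\Omega(\rho_*)$. The eigenvalue tends to zero, since otherwise $N$ would be an eigenfunction in $\Omega(\rho_*)$ with a negative eigenvalue. Hence $AN=0$.

Outside the cylinder, the $\varphi$-component of $N$ is $\sum c_n\varrho^{-2n/3}\sin(2n\theta/3)$, and the other components decay exponentially. The first coefficient is not zero, because $N>0$. So $\Lambda_{2/3}=V_{2/3}$ for $\rho=\rho_*$. By Theorem \ref{t1}, the limiting operator on the L-shaped polygon admits the singularity $\varrho^{-2/3}\sin(2\theta/3)$ at $v$ and forbids the usual term $\varrho^{2/3}\sin(2\theta/3)$.

\end{document}
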